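\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\C}{\hat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\CV}{\mathtt{CV}}
\begin{document}
\title{Which iterates of a rational map with Cantor Julia set\\ are strongly Cantor?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_d$ be the set of hyperbolic rational maps of degree $d$ whose Julia sets are Cantor sets. A map is strongly Cantor if some closed disc free of critical values contains its own preimage. For $f\in S_d$, let $n_f$ be the least $n$ for which $f^n$ is strongly Cantor. Kameyama proved that $n_f=1$ in the absence of critical orbit relations, and found a quartic map with $n_f=2$.

We show that $n_f$ is unbounded on $S_4$. More precisely, for every composite $d$ and every $n\ge1$ there is $f\in S_d$ such that $f^m$ is strongly Cantor if and only if $m$ does not divide $n$. We also prove that $n_f=1$ whenever the critical values satisfy at most one orbit relation, and that two relations can force $n_f=2$ in every degree $d\ge3$, degree three included. The latter maps nevertheless have injective geometric coding maps.
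\end{abstract}

\section{Introduction}
This paper is concerned with the ways in which a Cantor Julia set can be generated by inverse branches. Let $f:\C\to\C$ be a rational map of degree $d\ge2$, with Julia set $J$, Fatou set $F$ and set of critical values $\CV$. Put $P=\bigcup_{k\ge0}f^k(\CV)$.

The model case is $z^2+c$ with $c$ outside the Mandelbrot set. A suitable equipotential bounds a disc on which the two inverse branches form an iterated function system, and $J$ is its attractor. For a general map in the \emph{shift locus} $S_d$, the set of hyperbolic maps of degree $d$ with Cantor Julia set, the dynamics on $J$ is still conjugate to the one-sided shift on $\Sigma_d=\{1,\dots,d\}^{\mathbb N}$. The disc, however, may be missing. Kameyama \cite{Ka} introduced the following notions to measure this.

\begin{defi}\label{def:cantor}
The map $f$ is called
\begin{enumerate}
\item \emph{s-Cantor} (strongly Cantor) if $f^{-1}(\overline D)\subset\overline D$ for some closed topological disc $\overline D$ disjoint from $\CV$;
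\item \emph{ss-Cantor} (semi-strongly Cantor) if, for some path-connected set $X$, the preimage $f^{-1}(X)$ lies in $X$ and has $d$ components $X_1,\dots,X_d$, with $\overline{X_i}\cap\overline{X_j}\cap J=\emptyset$ for $i\ne j$;
\item \emph{t-Cantor} (tree Cantor) if the coding map $\Sigma_d\to J$ of some radial (Definition \ref{def:radial}) is a homeomorphism.
\end{enumerate}
\end{defi}

In \cite{Ka} these properties are ordered as s-Cantor $\Rightarrow$ ss-Cantor $\Rightarrow$ t-Cantor. Every $f\in S_d$ has an s-Cantor iterate, and $n_f$ denotes the least $n\ge1$ such that $f^n$ is s-Cantor. We consider four questions about $f\in S_d$. The last three are the Unsolved Problems 1 and 2 of \cite{Ka}.

\begin{description}
\item[Q1] How many critical orbit relations are needed to make $n_f>1$?
\item[Q2] Can $n_f>1$ happen in degree three?
\item[Q3] Given $n$, can $f^{n+1}$ be s-Cantor while $f^n$ is not?
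\item[Q4] Can the two implications above be reversed?
\end{description}

In short, our answers are these.

\begin{description}
\item[Answer to Q1] Exactly two, in every degree $d\ge3$.
\item[Answer to Q2] Yes. For small $b\ne0$, an example is
$$f(z)=\frac{(z-1)(z+b-2b^2)^2}{4b(b-1)^3z}.$$
\item[Answer to Q3] Yes, already in degree four. Moreover the property is not monotone in $n$: there is a quartic map whose second iterate is s-Cantor and whose third is not.
\item[Answer to Q4] A t-Cantor map need not be ss-Cantor. An ss-Cantor map is s-Cantor, provided that $X$ omits the attracting fixed point.
\end{description}

The conjugacy with the shift was proved by Przytycki \cite{Pr}, who reports that Makienko obtained it independently. Remark 1.3 of \cite{Pr} records Makienko's construction of an invariant disc containing critical values with disjoint orbits, and Remark 1.5 gives Bara\'nski's argument for a high iterate. Kameyama proved that $f\in S_d$ is s-Cantor if its critical orbits are disjoint and none of them falls onto the attracting fixed point \cite[Theorem 2]{Ka}. He also showed that quadratic maps and polynomials in the shift locus are s-Cantor, constructed a quartic map with $n_f=2$ which is not t-Cantor, and extended the failure of the s-Cantor property to degrees $d\ge4$ \cite[Theorems 3, 4 and 8]{Ka}.

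The closest earlier result in degree three is \cite[Remark 1.7]{Pr}. Answering a question of Milnor, Przytycki describes a cubic map whose critical values lie on no invariant tree \emph{made of gradient lines} of the potential. Our cubic map has the same critical relations as his. What we add is a rigidity statement (Proposition \ref{prop:rigid}), which excludes invariant discs of arbitrary shape. We know of no earlier example with $n_f>2$, in any degree.

\medskip

We now state the results. The attracting fixed point of $f\in S_d$ is always placed at $\infty$. Two points lie in the same \emph{grand orbit} if their forward orbits meet. We count orbit relations by
$$\delta(f)=\#(\CV\cup\{\infty\})-\#\{\text{grand orbits meeting }\CV\cup\{\infty\}\}.$$
The hypothesis of \cite[Theorem 2]{Ka} implies $\delta(f)=0$.

\medskip\noindent
{\bfseries Theorem A} (Theorem \ref{th:one}).
Every $f\in S_d$ with $\delta(f)\le1$ is s-Cantor.

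\medskip\noindent
{\bfseries Theorem B} (Theorems \ref{th:nots} and \ref{th:t}).
For every $d\ge3$ there is $f\in S_d$ with $\delta(f)=2$ and $n_f=2$ which is t-Cantor but not ss-Cantor.

\medskip\noindent
{\bfseries Theorem C} (Theorem \ref{th:div}).
For every composite $d$ and every $n\ge1$ there is $f\in S_d$ such that
$$f^m\text{ is s-Cantor}\iff m\text{ does not divide }n.$$
In particular $\sup_{f\in S_d}n_f=\infty$.

\medskip\noindent
{\bfseries Theorem D} (Theorem \ref{th:ss}).
If $f\in S_d$ is ss-Cantor with $\infty\notin X$, then $f$ is s-Cantor. The condition $\infty\notin X$ is automatic when $\infty\in P$.

\medskip

All the proofs work with the complement of $\overline D$, which is a forward invariant disc about $\infty$. For the positive results we enlarge such a disc step by step. For the negative ones we shrink it by the Schwarz lemma and look at the moment when a critical value crosses its boundary.

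We leave the following questions open.

\medskip\noindent
{\bfseries Unsolved Problems}
\begin{itemize}
\item Is $n_f$ bounded on $S_d$ when $d$ is an odd prime?
\item Does Theorem D remain true when $\infty\in X$, or for parabolic maps?
\end{itemize}

\section{Preliminaries}

We use the following known facts (\cite[Corollary B]{Pr}, \cite[Theorem 1]{Ka}). A rational map of degree $d$ belongs to $S_d$ if and only if all its critical points lie in the immediate basin of one (super)attracting fixed point. In that case $F$ is this basin, and $f|_J$ is conjugate to the shift on $\Sigma_d$. Note that $\overline P=P\cup\{\infty\}$, and that each neighborhood of $\infty$ contains all but finitely many points of $P$.

\begin{defi}[\cite{Ka}]\label{def:radial}
A \emph{radial} consists of $d$ paths $l_1,\dots,l_d$ in $\C-P$ from a point $\bar x$ to points of $f^{-1}(\bar x)$. For a finite word $w$, the path $l_{iw}$ is $l_i$ followed by the lift of $l_w$ under $f$ which starts at $l_i(1)$. The \emph{coding map} sends $i_1i_2\cdots\in\Sigma_d$ to $\lim_k l_{i_1\cdots i_k}(1)$.
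\end{defi}

\begin{lemma}\label{lem:cover}
Let $g$ be a nonconstant rational map and let $V\subset V'$ be domains.
\begin{enumerate}
\item If $g^{-1}(V)$ is connected, then so is $g^{-1}(V')$.
\item Suppose that $\C-V$ is a finite disjoint union of closed Jordan discs, each containing at most one critical value, and that $\partial V$ contains none. Then $g^{-1}(V)$ is connected.
\item Suppose that $V$ is conformally a disc and contains no critical value other than $y\in V$. Then on each component of $g^{-1}(V)$ the map $g$ is conformally equivalent to a power map of $\D$, with $y$ corresponding to $0$.
\item If $V$ and $V'$ are conformally discs and contain the same critical values, then each component of $g^{-1}(V')$ contains exactly one component of $g^{-1}(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $g^{-1}(V')$ maps onto $V'$, which gives (1). Statement (3) is the classification of finite coverings of a punctured disc. It shows that in (2) the complement of $g^{-1}(V)$ is again a finite disjoint union of closed Jordan discs. In (4), the inclusion is surjective on fundamental groups after the critical values are removed, so the two monodromy groups have the same orbits.
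\end{proof}

\begin{defi}
A \emph{trap} for $f\in S_d$ is a simply connected domain $W$ with $\infty\in W\subset F$ and $f(W)\subset W$. It is \emph{regular} if $\partial W$ is a smooth Jordan curve disjoint from $P$ and $f(\overline W)\subset W$. We write $W^+$ for the component of $f^{-1}(W)$ containing $W$.

Let $\psi:W\to\D$ be a Riemann map with $\psi(\infty)=0$. We put $\rho=\rho_W=|\psi|$, and $W(r)=\{\rho<r\}$ for $0<r<1$.
\end{defi}

Small round discs about $\infty$ are traps. Since $\infty$ is attracting, the Schwarz lemma gives the following.

\begin{lemma}\label{lem:schwarz}
If $W$ is a trap, then $\rho(f(z))<\rho(z)$ for $z\in W-\{\infty\}$. Hence each $W(r)$ is a trap, $f(\overline{W(r)})\subset W(r)$, and $\overline{W(r)}\subset W(r)^+$. All but countably many of the $W(r)$ are regular.
\end{lemma}

\begin{lemma}\label{lem:extend}
Let $W$ be a regular trap.
\begin{enumerate}
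\item For every finite set $Z\subset W^+$ there is a regular trap $W'\supset\overline W\cup Z$ with $\overline{W'}\subset W^+$.
\item Let $\gamma$ be a path in $W^+$ from $\infty$ to a point $x\notin\overline W$, and let $Y$ be a finite set disjoint from $\overline W\cup\{x\}$. There is a regular trap $W'\supset\overline W\cup\{x\}$ with $\overline{W'}\subset W^+-Y$, such that $\gamma$ is homotopic in $W^+$, with fixed endpoints, to a path in $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any Jordan domain $W'\supset\overline W$ with $\overline{W'}\subset W^+$ satisfies $f(\overline{W'})\subset W\subset W'$, and its boundary can be moved off $P$. So the problem is purely topological. Let $W_1$ be a smooth disc slightly larger than $\overline W$.

For (1), apply to $W_1$ a compactly supported diffeomorphism of the connected surface $W^+-\overline W$ which sends a finite subset of $W_1-\overline W$ onto $Z-\overline W$.

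For (2), deform $\gamma$ into a path in $W_1$ from $\infty$ to a point $x'\notin\overline W$, followed by a path in $W^+-(\overline W\cup Y)$. Drag $x'$ along the second path by a compactly supported isotopy of $W^+-(\overline W\cup Y)$, and let $W'$ be the final image of $W_1$.
\end{proof}

\begin{prop}\label{prop:trap}
For $f\in S_d$ the following are equivalent.
\begin{enumerate}
\item $f$ is s-Cantor, with $\infty\notin\overline D$.
\item Some trap contains $\CV$.
\item Some regular trap has connected preimage.
\end{enumerate}
If $\infty\in P$, then the condition $\infty\notin\overline D$ is automatic.
\end{prop}

\begin{proof}
If (1) holds, then $\C-\overline D$ is forward invariant and lies in $F$ by Montel's theorem, so (2) holds. If (2) holds, Lemma \ref{lem:schwarz} gives a regular trap containing $\CV$. Its complement is a disc as in (1), and its preimage is connected by Lemma \ref{lem:cover}(2).

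Let $W_0$ be as in (3). By Lemma \ref{lem:cover}(1), every trap $W\supset W_0$ has $W^+=f^{-1}(W)$. Lemma \ref{lem:extend} thus gives regular traps $W_{k+1}\supset W_k\cup(P\cap f^{-1}(W_k))$. Then $W_k\supset P\cap f^{-k}(W_0)$, and this set equals $P$ for large $k$.

Finally, a backward invariant set disjoint from $\CV$ is disjoint from $P$.
\end{proof}

Both of our families of examples fit the next lemma. Put $W_*=\{|z|>2\}\cup\{\infty\}$.

\begin{lemma}\label{lem:model}
Let $U$ be the complement in $\C$ of finitely many disjoint closed round discs contained in $\{|z|<2\}$. Let $f$ be a rational map of degree $d\ge2$ such that
\begin{equation}\label{eq:escape}
3\max(1,|z|)\le|f(z)|<\infty\qquad(z\in U-\{\infty\}).
\end{equation}
Suppose that each critical value outside $W_*$ is the center of one of the discs and is eventually mapped to $\infty$. Then $f\in S_d$ and $W_*$ is a regular trap. Moreover, if $V$ is a domain containing $U$, then so is $f^{-1}(V)$.
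\end{lemma}

\begin{proof}
The last statement follows from Lemma \ref{lem:cover}(1),(2) and $f(U)\subset W_*\subset U$. Applied to the immediate basin of $\infty$, which contains $U$, it shows that this basin is completely invariant. Hence it contains all critical points. No finite point of $U$ is eventually mapped to $\infty$, so $P\cap U\subset W_*$. Therefore $W_*$ is regular.
\end{proof}

\section{Semi-strongly Cantor rational maps}

\begin{theorem}\label{th:ss}
Let $f\in S_d$ be ss-Cantor, with $X$ as in Definition \ref{def:cantor}. Then $X\cap P=\emptyset$. If $\infty\notin X$, then $f$ is s-Cantor.
\end{theorem}

\begin{proof}
By path lifting, each $X_i$ maps onto $X$. So every point of $X$ has $d$ preimages. Thus $X$ is disjoint from $\CV$, and hence from $P$. Each $X_i$ is open in $f^{-1}(X)$, so we have continuous inverse branches $g_i:X\to X_i$. From now on assume $\infty\notin X$.

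\medskip
Step 1. \emph{There is a compact connected set $Y\supset J$, with $\infty\notin Y$ and $f^{-1}(Y)\subset Y$, such that $f$ is a trivial covering over an open neighborhood $N$ of $Y$.}

The only possible exceptional point of $f$ is $\infty$, so $J\subset\overline X$. The compact sets $J_i=J\cap\overline{X_i}$ are disjoint and each maps onto $J$. Hence each maps bijectively. Choose disjoint open sets $N_i\supset J_i$ on which $f$ is injective, with $N_i\cap X_j=\emptyset$ for $j\ne i$. On $N'=\bigcap_if(N_i)$ we obtain $d$ inverse branches $N'\to N_i$, which agree with the $g_i$ on $N'\cap X$.

Take a regular trap $W$, and $k$ so large that $Y_0=f^{-k}(\C-W)\subset N'$. The compact set $Y_0$ is backward invariant and has finitely many components. Each has a point of $J$ in its interior, and so meets $X$. Take a path $\Gamma$ in $X$ meeting all of them, and put
$$Y=Y_0\cup\bigcup_{j\ge0}f^{-j}(\Gamma).$$
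Since $\infty\notin\Gamma$, we have $f^{-j}(\Gamma)\subset Y_0$ for large $j$, so the union is finite. It is connected because every component of $f^{-j}(\Gamma)$ meets $Y_0$. The branches on $Y_0$ and on the sets $f^{-j}(\Gamma)\subset X$ paste to $d$ continuous branches on $Y$ with disjoint images. By compactness they extend to a neighborhood of $Y$.

\medskip
Let $V_k$ be the component of $\C-f^{-k}(Y)$ containing $\infty$. These domains increase to $F$, their boundaries lie in $Y$, and $V_{k+1}$ is a component of $f^{-1}(V_k)$.

\medskip
Step 2. \emph{For each $k\ge0$ there is a regular trap $W_k\supset P\cap V_k$ with $\overline{W_k}\subset V_k$.}

Since $Y$ is connected, $V_0$ is a trap, and Lemma \ref{lem:schwarz} gives $W_0$. Suppose that $W_k$ is given. We claim that
\begin{equation}\label{eq:ss}
f^{-1}(W_k)\cap V_{k+1}=W_k^+.
\end{equation}
The inclusion $\supset$ is clear. Join $\infty$ to a point $z$ of the left side by a path in $V_{k+1}$ whose image $\gamma$ is transverse to $\partial W_k$. Choose a compact connected smooth subsurface $S\subset V_k$ whose interior contains the compact set $\overline{W_k}\cup\gamma\cup(V_k-N)$.

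The planar surface $S-W_k$ contains no critical value. Its fundamental group is normally generated by the components of $\partial S$, and these lie in $N$. So $f$ is a trivial covering over $S-W_k$. We may therefore replace each subarc of $\gamma$ outside $W_k$ by an arc of $\partial W_k$, without changing the endpoints of its lift. Thus $z$ is joined to $\infty$ in $f^{-1}(\overline{W_k})$. As $\partial W_k\cap\CV=\emptyset$, this gives $z\in W_k^+$.

By \eqref{eq:ss} we have $P\cap V_{k+1}\subset W_k^+\subset V_{k+1}$, and Lemma \ref{lem:extend}(1) provides $W_{k+1}$.

\medskip
For large $k$ the trap $W_k$ contains $\CV$, and Proposition \ref{prop:trap} applies.
\end{proof}

\section{Rational maps with at most one critical relation}

\begin{theorem}\label{th:one}
If $f\in S_d$ and $\delta(f)\le1$, then $f$ is s-Cantor.
\end{theorem}

We deform traps by homeomorphisms supported on the preimages of a wandering set. This resembles the perturbations along curves in \cite[Section 1]{Pr} and the deformations of domains in \cite[Section 4]{Ka}. The difference is that nothing is assumed about the other critical orbits.

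Call a point of $F$ \emph{ordinary} if its grand orbit does not meet $\overline P$. All but countably many points of $F$ are ordinary. Call a round disc $N$ with $\overline N\subset F$ \emph{wandering} if the sets $f^j(N)$, $j\ge0$, are pairwise disjoint.

Every $z\in F$ outside the grand orbit of $\infty$ lies in a wandering disc. Indeed, the modulus of the K\oe nigs or B\"ottcher coordinate extends to a continuous function $u$ on $F$ with $u(z)>0$. Either $u\circ f=cu$ with $0<c<1$, or $u<1$ and $u\circ f=u^\nu$ with $\nu\ge2$. It suffices to take a disc on which $u$ is nearly constant.

\begin{lemma}\label{lem:move}
Let $y,y'$ be ordinary points of a wandering disc $N$, and let $W$ be a trap containing $y$. Let $k\ge1$ be such that $\Delta=f^k(N)\subset W$. Then there is a trap $W'\supset\Delta\cup\{y'\}$ with $W'\cap\CV=W\cap\CV$.
\end{lemma}

\begin{proof}
Join $y$ to $y'$ by a smooth path $\beta$ of ordinary points in $N$. Take a compactly supported isotopy of $\Delta-\overline P$ which starts at the identity and drags $f^k(y)$ along $f^k\circ\beta$. Let $\theta$ be its final map, extended by the identity.

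For each $j\ge1$, lift the isotopy to $f^{-j}(\Delta-\overline P)$ through the covering $f^j$. The sets $f^{-j}(\Delta)$, $j\ge0$, are pairwise disjoint, and a compact subset of $F$ meets only finitely many of the supports. So the final maps for $j\ge1$ combine into a homeomorphism $\Theta$ of $F$. It fixes $\overline P\cup\Delta$ pointwise, sends $y$ to $y'$, and satisfies
\begin{equation}\label{eq:theta}
f\circ\Theta=\Theta\circ\theta\circ f.
\end{equation}
Since $\theta(W)=W$, the domain $W'=\Theta(W)$ is a trap.
\end{proof}

\begin{lemma}\label{lem:capture}
Let $W$ be a trap, and let $v$ be a critical value outside the grand orbit of $\infty$. Then some trap contains both $W\cap\CV$ and a critical value in the grand orbit of $v$.
\end{lemma}

\begin{proof}
We may assume that $W$ contains no critical value in the grand orbit of $v$. Join a point of $W$ to $v$ by a path in $F$ avoiding the grand orbit of $\infty$, and cover it by a finite chain of wandering discs. By repeated use of Lemma \ref{lem:move}, we may assume that $W$ meets a wandering disc $N\ni v$.

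Take $k\ge1$ such that $f^k(N)\subset W$ and $x=f^k(v)\notin\CV$. Take a round disc $\Delta$ centered at $x$ with $\overline\Delta\subset f^k(N)$ and $\overline\Delta\cap\overline P=\{x\}$. For $j\ge1$ and $z\in f^{-j}(x)$, let $\Delta_z$ be the component of $f^{-j}(\Delta)$ containing $z$, and put $r=|f^j-x|$ on $\Delta_z$. By Lemma \ref{lem:cover}(3), the $\Delta_z$ are disjoint discs, and $\Delta_z\cap\overline P\subset\{z\}$. Call $z$ \emph{ramified} if $f^i(z)\in\CV$ for some $1\le i<j$. Otherwise $f^j:\Delta_z\to\Delta$ is a homeomorphism.

Apply Lemma \ref{lem:move} once more, with $y'\in N\cap\Delta_v$, and then Lemma \ref{lem:schwarz}. We obtain a regular trap $V\supset\overline\Delta$ which meets $\Delta_v$ and satisfies $\overline V\cap\CV=V\cap\CV=W\cap\CV$.

Let $r_0$ be the minimum of $r$ on the part of $\overline V$ lying in those $\Delta_z$ for which $z\in\CV$. It is positive, and it is attained in $\Delta_{v'}$ for some critical value $v'$. It is not attained at a point of the open set $V$. Since $f(\overline V)\subset V$, it follows that $r>r_0$ on $\overline V\cap\Delta_z$ for every ramified $z$.

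Only finitely many $\Delta_z$ meet $\overline V$. So we can shrink the radius of $\Delta$ to a number slightly greater than $r_0$, and arrange that $\overline V$ misses every ramified $\Delta_z$. The trap $V$ still contains a point $y\in\Delta_{v'}$. In particular $v'$ is unramified.

Let $f^j(v')=x$, and let $\theta$ be a compactly supported homeomorphism of $\Delta$ sending $f^j(y)$ to $x$. Define $\Theta$ as the pullback of $\theta$ on each unramified $\Delta_z$, and as the identity elsewhere in $F$. Equation \eqref{eq:theta} holds outside the ramified discs, hence on $V$. As $\theta(V)=V$, the domain $\Theta(V)$ is a trap. It contains $\Theta(y)=v'$. It also contains $W\cap\CV$, because no point of this set lies in any $\Delta_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Start from any trap, and apply Lemma \ref{lem:capture} to each grand orbit which meets $\CV$, other than that of $\infty$. The resulting trap omits at most $\delta(f)\le1$ critical values, and by Lemma \ref{lem:schwarz} we may take it regular. Its preimage is connected by Lemma \ref{lem:cover}(2). Now use Proposition \ref{prop:trap}.
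\end{proof}

\section{Rational maps which are tree Cantor but not strongly Cantor}

\subsection{Rigidity of traps}

For a trap $W$, let $\Pi(W)=W^+\cap f^{-1}(\infty)$ be the set of poles in $W^+$.

\begin{prop}\label{prop:rigid}
Let $f\in S_d$, with $\infty$ superattracting. Let $v\ne\infty$ be a critical value, and suppose that all other critical values are eventually mapped to $\infty$. Then $\Pi(W)$ is the same for all traps $W$ with $W\cap\CV=\{\infty,v\}$.
\end{prop}

\begin{proof}
Let $\nu$ be the local degree at $\infty$, put $q(z)=z^\nu$, and fix a B\"ottcher coordinate $\varphi$ near $\infty$, so that $\varphi(\infty)=0$ and $\varphi\circ f=q\circ\varphi$. Let $W$ be as in the statement, with Riemann map $\psi$, and put $V=W(\rho(v))$. We deform $V$ into a disc bounded by an equipotential.

\medskip
Step 1. \emph{$\varphi$ extends to a univalent map $V^+\to\D$.}

The only critical value in $V$ is $\infty$. By Lemma \ref{lem:cover}(3), $V^+$ is a trap and $f:V^+\to V$ is equivalent to $q$. In particular $\infty$ is the only point of $V^+$ which is eventually mapped to $\infty$. For large $k$, the function $\varphi\circ f^k$ is defined on $V^+(r)$ and has a single zero, of order $\nu^k$. Its appropriate $\nu^k$-th root extends $\varphi$. Now let $r\to1$.

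If $\varphi(z)=\varphi(z')$ with $z\ne z'$, then $f^k(z)=f^k(z')$ for large $k$. Replacing the two points by iterates, we may assume $z\ne z'$ and $f(z)=f(z')$. Then $z'=\tau(z)$ for a deck transformation $\tau\ne\mathrm{id}$ of $V^+\to V$. Near $\infty$, and hence everywhere, $\varphi\circ\tau=\eta\varphi$ with a constant $\eta\ne1$. So $\varphi(z)=\varphi(z')=0$ and $z=z'=\infty$, a contradiction.

\medskip
Step 2. \emph{Put $w=\varphi(v)$. There are Jordan domains $C_s\subset\D$, $0\le s\le1$, with
$$C_1=\varphi(V),\quad C_0=\{|z|<|w|\},\quad 0\in C_s,\quad w\in\partial C_s,\quad q(\overline{C_s})\subset C_s.$$
They vary continuously in the following sense: if $K\subset C_{s_0}$ is compact and $O\supset\overline{C_{s_0}}$ is open, then $K\subset C_s$ and $\overline{C_s}\subset O$ for $s$ near $s_0$.}

For $0<s\le1$ put $B_s=\varphi(W(s\rho(v)))$ and $w_s=\varphi(\psi^{-1}(s\psi(v)))\in\partial B_s$. Choose $\log w_s$ continuously in $s$, and define
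$$A_s(z)=z|z|^{\kappa_s},\qquad \kappa_s=\frac{\log w_1-\log w_s}{\log|w_s|}.$$
These are the wringing maps of Branner and Hubbard \cite{BH}. Since $1+\mathrm{Re}\,\kappa_s=\log|w|/\log|w_s|>0$, each $A_s$ is a homeomorphism of $\D$. It commutes with $q$ and sends $w_s$ to $w$, and $A_1$ is the identity. Put $C_s=A_s(B_s)$.

Only the continuity at $s=0$ needs a comment. Since $\varphi\circ\psi^{-1}$ is conformal at $0$, we have $\log|z|/\log|w_s|\to1$ uniformly for $z\in\partial B_s$ as $s\to0$. Hence $|A_s|\to|w|$ uniformly on $\partial B_s$.

\medskip
The simply connected domain $G_s=q^{-1}(C_s)$ contains $\overline{C_s}$. Call $s$ \emph{good} if the germ $\varphi^{-1}$ at $0$ extends to a univalent map $\chi_s:G_s\to\C$ with $\chi_s(w)=v$.

\medskip
Step 3. \emph{Every $s\in[0,1]$ is good.}

We first observe that a univalent extension $\chi$ of $\varphi^{-1}$ to $C_s$ which omits $v$ extends univalently to $G_s$. Indeed, $f\circ\chi=\chi\circ q$ by the identity theorem. So $\chi(C_s)$ is a trap in which no point other than $\infty$ is eventually mapped to $\infty$. By hypothesis its only critical value is $\infty$. By Lemma \ref{lem:cover}(3), $\chi$ lifts through $q$ and $f$ to conformal isomorphisms $G_s\to\chi(C_s)^+$, and one of the $\nu$ lifts agrees with $\varphi^{-1}$ near $0$.

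This observation and Step 1 show that $1$ is good. Let $s_0$ lie in the closure of the set of good parameters. Each compact subset of $C_{s_0}$ lies in $C_s$ for some good $s$, and $\chi_s$ omits $v$ on $C_s$ because $w\notin C_s$. Hence $\varphi^{-1}$ extends univalently to $C_{s_0}$, omitting $v$. It therefore extends to a univalent map $\chi$ on $G_{s_0}$.

For $s$ near $s_0$ we have $\overline{C_s}\subset G_{s_0}$. Taking such an $s$ which is good, we get $\chi=\chi_s$ on $\overline{C_s}$, so $\chi(w)=v$. Now for every $s$ near $s_0$, the map $\chi$ is univalent on $C_s$ and omits $v$ there. Its univalent extension to $G_s$ sends $w$ to $v$ by continuity. So the good parameters form an open and closed set.

\medskip
Step 4. \emph{Conclusion.}

As in Step 3, $W_s=\chi_s(G_s)$ is a trap, and $W_s\cap\CV=\{\infty,v\}$. For $s$ near $s_0$ we have $q(\overline{C_{s_0}})\subset C_s$. So $G_s\cap G_{s_0}$ contains a Jordan domain $O\supset\overline{C_{s_0}}$, on which $\chi_s=\chi_{s_0}$. Its image is a disc in $W_s\cap W_{s_0}$ containing $\infty$ and $v$. Lemma \ref{lem:cover}(4) gives $\Pi(W_s)=\Pi(W_{s_0})$.

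In the same way $\Pi(W)=\Pi(W_1)$, because both traps contain $\overline V$. Thus $\Pi(W)=\Pi(W_0)$. The trap $W_0$ is determined by $|w|$, and $|w|=|\varphi(f^k(v))|^{1/\nu^k}$ for large $k$ does not depend on $W$.
\end{proof}

\subsection{The examples}

Let $d\ge3$, $e=d-1$ and $\omega=\exp(2\pi i/e)$. For a parameter $u\ne\omega$ close to $\omega$, put
$$t=u^e,\qquad\varepsilon=t-1,\qquad b=\frac{\varepsilon}{e(u-1)},\qquad a=ub.$$
Then $\varepsilon,a,b$ are small and nonzero, and $a-b=\varepsilon/e$. Define
\begin{equation}\label{eq:fu}
f=\frac{N_0}{N_0-N_1},\qquad N_0=(z-1)(z-a)^e,\quad N_1=(z-t)(z-b)^e.
\end{equation}
The polynomials $N_0,N_1$ are coprime, so $f$ has degree $d$. For $d=3$ this is the map in the Introduction. The logarithmic derivative of $N_1/N_0$ is
$$\varepsilon\,\frac{(1+t-a-b)z+ab-t}{(z-1)(z-t)(z-a)(z-b)}.$$
Hence the critical points are $a$ and $b$, of local degree $e$, together with $\infty$ and $c=(t-ab)/(1+t-a-b)$, of local degree two. Since $a^e=tb^e$, we have
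$$b\mapsto1\mapsto0\mapsto\infty\mapsto\infty,\qquad a\mapsto0.$$
Thus $\CV=\{0,1,\infty,v\}$, where $v=f(c)$.

\begin{theorem}\label{th:nots}
If $u$ is close enough to $\omega$, then $f\in S_d$ and $\delta(f)=2$. The map $f$ is neither s-Cantor nor ss-Cantor, while $f^m$ is s-Cantor for every $m\ge2$.
\end{theorem}

\begin{proof}
The polynomial
$$\frac{N_0-N_1}{\varepsilon}=(z-b)^e-\frac{z-1}{e}\sum_{i=0}^{e-1}(z-a)^i(z-b)^{e-1-i}$$
has degree at most $e-1$ and tends to $z^{e-1}$ as $u\to\omega$. Therefore
$$f(z)=\varepsilon^{-1}z(z-1)(1+o(1))\quad\text{uniformly on }\{|z|\ge1/4\}.$$
So \eqref{eq:escape} holds on the complement $U$ of the closed discs of radius $1/4$ about $0$ and $1$. Since $c\to1/2$, the point $v$ lies in $W_*$ and has an infinite orbit. Lemma \ref{lem:model} applies, so $f\in S_d$, and $\delta(f)=2$.

\medskip
Claim. $0\notin\Pi(W_*)$.

Put $\eta(\zeta)=(\zeta-1)/(\zeta-\omega)$. As $u\to\omega$, the map $\zeta\mapsto f(b\zeta)$ tends to $1/(1-\eta^e)$, locally uniformly on $\mathbb C$ in the spherical metric. The Jordan curve $\Gamma=\{\arg\eta=\pm\pi/e\}\cup\{1,\omega\}$ separates $0$ from $\infty$, because $\eta(0)=\omega^{-1}$ and $\eta(\infty)=1$. On $\Gamma$ the limit function takes values in $[0,1]$. So for $u$ near $\omega$ the curve $b\Gamma$ is disjoint from $f^{-1}(W_*)$. This proves the claim.

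\medskip
Suppose that $f$ is s-Cantor. By Proposition \ref{prop:trap}, some trap $W$ contains $\CV$. Put $V=W(\rho(0))$. Since $f(1)=0$, we have $\rho(1)>\rho(0)$, so $V$ contains neither $0$ nor $1$. On the other hand $0\in\overline V\subset V^+$, that is, $0\in\Pi(V)$. If $v\notin V$, then $\Pi(V)=\{\infty\}$ by Lemma \ref{lem:cover}(3). If $v\in V$, then $\Pi(V)=\Pi(W_*)$ by Proposition \ref{prop:rigid}. Both cases are impossible. So $f$ is not s-Cantor. Since $\infty\in P$, it is not ss-Cantor either, by Theorem \ref{th:ss}.

Let $m\ge2$. The domain $f^{-1}(U)$ contains $0$ and $\infty$, and $f^m$ maps it into $W_*$. By Lemma \ref{lem:extend}(1), the map $f^m$ has a regular trap containing $W_*\cup\{0\}\supset P-\{1\}$. Lemma \ref{lem:cover}(2) and Proposition \ref{prop:trap} show that $f^m$ is s-Cantor.
\end{proof}

\subsection{Coding maps}

\begin{theorem}\label{th:t}
Let $f$ be as in Theorem \ref{th:nots}. Every conjugacy $h:\Sigma_d\to J$ between the shift and $f$ is the coding map of a radial. In particular $f$ is t-Cantor.
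\end{theorem}

For $z\notin P$, let $T_z=\bigsqcup_{k\ge0}f^{-k}(z)$ be the rooted tree of preimages. By lifting, a path in $\C-P$ from $z$ to $z'$ induces an isomorphism $T_z\to T_{z'}$. We call such isomorphisms \emph{geometric}. The geometric automorphisms of $T_z$ form the iterated monodromy group. The next lemma says that its wreath recursion (see \cite{Ne}) is surjective.

\begin{lemma}\label{lem:wreath}
An isomorphism $T_z\to T_{z'}$ is geometric if its restrictions to the subtrees $T_y$, $y\in f^{-1}(z)$, are all geometric.
\end{lemma}

\begin{proof}
Composing with a geometric isomorphism, we may assume $z'=z$. Let $G$ be the group of geometric automorphisms of $T_z$, and let $f^{-1}(z)=\{y_1,\dots,y_d\}$. Identify each $T_{y_i}$ with $T_z$ by a geometric isomorphism. The automorphisms satisfying the hypothesis then form the group $\hat G=G^d\rtimes\mathfrak S_d$. It contains $G$, and we must show that $G=\hat G$.

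For $g\in G$, let $g^{(i)}\in\hat G$ act as $g$ on $T_{y_i}$ and trivially on the other subtrees. A \emph{pure $k$-cycle} is an element of $\hat G$ of order $k$ which permutes $k$ of the subtrees cyclically and acts trivially on the others.

We have $P=\{\infty,0,1,v_0,v_1,\dots\}$ with $v_k=f^k(v)$. The group $G$ is normally generated by elements $\gamma_x$, $x\in P-\{\infty\}$, where $\gamma_x$ is given by a small positive circle about $x$ joined to $z$. To a preimage $x'$ of $x$ with local degree $k$ there corresponds a cycle of $k$ subtrees of $\gamma_x$. On each of these, $\gamma_x^k$ acts as a conjugate of $\gamma_{x'}$ if $x'\in P$, and trivially otherwise. Writing a prime for a conjugate in $G$, we obtain:
\begin{itemize}
\item $\gamma_{v_0}$ is a pure $2$-cycle, and $\gamma_{v_{k+1}}=(\gamma_{v_k}')^{(i)}$ for some $i$;
\item $\gamma_1$ is a pure $(d-1)$-cycle;
\item $\gamma_0=\pi_0\cdot(\gamma_1')^{(i)}$ for some $i$ and some pure $(d-1)$-cycle $\pi_0\in\hat G$.
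\end{itemize}
Let $H$ be the normal closure in $G$ of the elements $\gamma_{v_k}$, $k\ge0$.

Any path in $\C-P$ from $y_i$ to $y_j$ can be moved off $f^{-1}(P)$, and it is then the lift of a loop at $z$. So every geometric isomorphism $T_{y_i}\to T_{y_j}$ is the restriction of an element of $G$. Conjugating the $\gamma_{v_{k+1}}$ by such elements, we find
\begin{equation}\label{eq:branch}
g^{(j)}\in H\qquad\text{for all }g\in H\text{ and all }j.
\end{equation}

Next we show that every pure $(d-1)$-cycle $\pi\in G$ lies in $H$. The action of $G$ on $\{y_i\}$ is transitive and contains a $(d-1)$-cycle, so it is doubly transitive. Let $T_{y_1}$ be the subtree fixed by $\pi$. Some conjugate $\sigma\in H$ of $\gamma_{v_0}$ exchanges it with another subtree. Identify the other subtrees with $T_{y_1}$ by the maps $\pi^j\sigma$, $0\le j\le d-2$. Then $\pi$ and $\sigma$ merely permute $d$ copies of $T_{y_1}$, so they generate a copy of $\mathfrak S_d$. This copy is generated by conjugates of $\sigma$, and hence $\pi\in H$.

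In particular $\gamma_1\in H$. By \eqref{eq:branch}, $(\gamma_1')^{(i)}\in H$. So $\pi_0\in G$, whence $\pi_0\in H$ and $\gamma_0\in H$. Thus $H=G$. By \eqref{eq:branch} again, $G$ contains $G^d$. Since $G$ maps onto $\mathfrak S_d$, it equals $\hat G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:t}]
For a finite word $w$, define $g_w:J\to J$ by $g_w(h(\xi))=h(w\xi)$. For $z,z'\in J$, let $\tau_{z,z'}:T_z\to T_{z'}$ be the isomorphism $g_w(z)\mapsto g_w(z')$.

This isomorphism is geometric if $|z-z'|$ is smaller than a suitable constant. Indeed, on discs of a fixed small radius centered on $J$, all inverse branches of all iterates are defined and omit $P$, so they are uniformly equicontinuous. Thus all lifts of a short segment $[z,z']$ have diameter less than the least distance between the sets $g_1(J),\dots,g_d(J)$. By induction on the length of $w$, the lift starting at $g_w(z)$ ends at $g_w(z')$.

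For arbitrary $z,z'\in J$, the restriction of $\tau_{z,z'}$ to $T_{g_w(z)}$ is $\tau_{g_w(z),g_w(z')}$. This is geometric for all sufficiently long $w$, since the diameter of $g_w(J)$ tends to zero. By Lemma \ref{lem:wreath} and descending induction on the length, $\tau_{z,z'}$ is geometric.

Fix $\bar x\in J$, and let $l_i$ be a path inducing $\tau_{\bar x,g_i(\bar x)}$. By induction, $l_w$ ends at $g_w(\bar x)$ and induces $\tau_{\bar x,g_w(\bar x)}$. Hence $l_{i_1\cdots i_k}(1)\to h(i_1i_2\cdots)$.
\end{proof}

\section{Rational maps with many iterates which are not strongly Cantor}

\begin{theorem}\label{th:div}
Let $d=d_1d_2$ with $d_1,d_2\ge2$, and let $n\ge1$. There is $f\in S_d$ such that $f^m$ is s-Cantor if and only if $m$ does not divide $n$.
\end{theorem}

For this map $f^{n+1}$ is s-Cantor and $f^n$ is not, and $n_f$ is the least positive integer not dividing $n$. Taking $n=k!$ gives $n_f>k$.

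\subsection{Construction}

Put $\omega=\exp(2\pi i/d_1)$ and
$$g(w)=\left(1-\Bigl(\frac{w-1}{w-\omega}\Bigr)^{d_1}\right)^{-1},\qquad Q(z)=z^{d_2}-z,\qquad h_s(z)=\lambda Q(z)+s.$$
The critical values of $g$ are $0$ and $1$, and each has a single preimage. The points $0$ and $\infty$ are simple poles of $g$. We take $f=g\circ h_s$. For $d_1=d_2=2$ and $s=0$, this is affinely conjugate to the quartic family of \cite[Section 6.2]{Ka}, where the factorization already appears. The parameter $s$ serves to delay the arrival of $0$ and $1$ at $\infty$.

Let $U$ be the complement of small disjoint closed discs centered at the roots of $Q$, which lie in $\{|z|<2\}$ and contain no critical point of $Q$. Choose positive constants $\mu,\kappa,R$ such that
$$|Q(z)|\ge\mu\max(1,|z|)\quad(z\in U),\qquad 3\le\kappa|w|\le|g(w)|<\infty\quad(R\le|w|<\infty).$$
Fix $\lambda\ge2R/\mu$, and consider the rational function
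$$\Psi(s)=(h_s\circ g)^{n-1}(s).$$
If $R<|s|\le|w|<\infty$, then $g(w)\in U-\{\infty\}$ and
$$|h_s(g(w))|\ge2R\kappa|w|-|s|\ge|w|.$$
Hence $|s|\le|\Psi(s)|<\infty$ for $R<|s|<\infty$. So $\Psi$ is nonconstant and has a zero $s$ with $|s|\le R$. Fix such a zero, and put $h=h_s$ and $f=g\circ h$. Since $h(0)=h(1)=s$, we have
\begin{equation}\label{eq:land}
h(f^{n-1}(x))=0\qquad(x=0,1).
\end{equation}
Thus the orbits of $0$ and $1$ reach $\infty$ at time exactly $n$.

For $z\in U$ we have $|h(z)|\ge R\max(1,|z|)$, which gives \eqref{eq:escape}. The critical values of $f$ are $0$, $1$, $\infty$, and the images of the critical points of $Q$, which lie in $W_*$. So Lemma \ref{lem:model} applies, and $f\in S_d$.

\subsection{Proof of Theorem \ref{th:div}}

\emph{Case 1: $m$ divides $n$.}
Suppose that $f^m$ is s-Cantor. By Proposition \ref{prop:trap}, it has a trap $W$ containing $0$ and $1$. This is also a trap for $f^n$. Let $x\in\{0,1\}$ minimize $\rho_W$, and put $V=W(\rho_W(x))$. The disc $V$ contains no critical value of $g$, so $g$ is injective on each component of $g^{-1}(V)$.

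By Lemma \ref{lem:schwarz}, $f^n(\overline V)\subset V$. Therefore $h(f^{n-1}(\overline V))$ is a connected subset of $g^{-1}(V)$. It contains $\infty$, and it contains $0$ by \eqref{eq:land}. Since $g(0)=g(\infty)$, this is a contradiction.

\medskip
\emph{Case 2: $m$ does not divide $n$.}
In this part, traps and the notation $V^+$ refer to $f^m$. Write $f^m=g\circ H$ with $H=h\circ f^{m-1}$. For a regular trap $V\supset W_*$, let $\tilde V$ be the component of $g^{-1}(V)$ containing $\infty$. The set $h^{-1}(\tilde V)$ contains $U$, and it is connected because $h$ is a polynomial. By Lemma \ref{lem:model}, $H^{-1}(\tilde V)$ is a domain containing $U$. Hence
\begin{equation}\label{eq:plus}
U\subset H^{-1}(\tilde V)\subset V^+.
\end{equation}

It is enough to find such a $V$ for which $V^+$ contains $0$ or $1$. Indeed, Lemma \ref{lem:extend}(1) then gives a regular trap $V'\supset V$ containing that point. The point has only one preimage under $g$, so $g^{-1}(V')$ is connected. Then $f^{-m}(V')$ is connected by \eqref{eq:plus}, and Proposition \ref{prop:trap} applies.

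Assume, to the contrary, that $V^+\cap\{0,1\}=\emptyset$ for every regular trap $V\supset W_*$. Let $rm<n<(r+1)m$, and put $x_j=f^{jm}(0)$ for $0\le j\le r$. These points are distinct, finite, and eventually mapped to $\infty$, so they lie outside $U$. By descending induction on $j$, we construct regular traps $V_j\supset W_*$ with
$$x_j\in V_j^+,\qquad \overline{V_j}\cap\{x_0,\dots,x_j\}=\emptyset.$$

Since $rm+m-1\ge n$, we have $H(x_r)=\infty$. By \eqref{eq:plus} we may take $V_r=W_*$.

Let $V_j$ be given, with $j\ge1$. By our assumption, $g$ is an unbranched covering over $V_j^+$. This covering is connected, because $V_j^+\supset U$ contains a circle separating $0$ from $1$, whose monodromy is a $d_1$-cycle. As $g(H(x_{j-1}))=x_j$, there is a path in $g^{-1}(V_j^+)$ from $\infty$ to $H(x_{j-1})$. Let $\gamma$ be its image under $g$.

Apply Lemma \ref{lem:extend}(2) to $V_j$, $\gamma$ and $Y=\{x_0,\dots,x_{j-1}\}$, and call the resulting trap $V_{j-1}$. Lifting the homotopy through $g$ shows that $H(x_{j-1})\in\tilde V_{j-1}$. So $x_{j-1}\in V_{j-1}^+$ by \eqref{eq:plus}, which completes the induction.

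For $j=0$ we obtain $0\in V_0^+$, contrary to the assumption. \qed

\end{document}
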